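# A short proof of the Liao–Ma theorem on isolated singularities of the boundary Yamabe equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao and Ma proved that, in dimensions 3 and 4, an isolated singularity of the scalar-flat boundary Yamabe equation is either removable, or has exactly the critical growth rate and is asymptotically cylindrically symmetric. We give a short proof, with an explicit rate of symmetry. Besides linear elliptic theory, it uses only the Li–Zhu classification of smooth entire solutions. All barriers are explicit.

## 1. Introduction

Throughout,

$$n\in\{3,4\},\qquad a=\frac{n-2}{2}\le 1,\qquad p=\frac n{n-2}.$$

Write $x=(x',x_n)$, $H=\{x_n\ge0\}$, $B_r=\{x\in H:|x|\le r\}$ and $S_r=\{x\in H:|x|=r\}$. Let $g$ be a smooth metric on $B_1$, with scalar curvature $R_g$, boundary mean curvature $h_g$ and outward unit normal $\nu$. Let $u\ge0$ be a solution, smooth away from $0$, of

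$$-\Delta_gu+\tfrac{n-2}{4(n-1)}R_gu=0\ \text{ in }B_1\setminus\{0\},\qquad \partial_\nu u+a\,h_gu=u^p\ \text{ on }(B_1\cap\partial H)\setminus\{0\}.\tag{1}$$

**Theorem.**

1. *$u\le C|x|^{-a}$ near $0$.*
2. *$u$ extends smoothly to $0$ if and only if $\liminf_{x\to0}|x|^au(x)=0$. Hence, if the singularity is not removable, $c|x|^{-a}\le u\le C|x|^{-a}$ near $0$ with $c>0$.*
3. *If the singularity is not removable and the coordinates satisfy $g_{ij}(0)=\delta_{ij}$, then*
$$u(x)=\bar u(|x'|,x_n)\bigl(1+O(|x|^{1/(n+1)})\bigr),$$
*where $\bar u(|x'|,x_n)$ is the average of $u$ over $\{(y',x_n):|y'|=|x'|\}$.*

Since $d_g(x,0)\asymp|x|$, this gives Theorems 1.1 and 1.2 of Liao–Ma [LM], where the exponent in part 3 is unspecified. The normalization $g_{ij}(0)=\delta_{ij}$ is also in force in [LM, §3]. Some normalization is necessary, because the conclusion of part 3 is not invariant under linear changes of $x'$.

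### Earlier work

The flat case is due to Caffarelli–Jin–Sire–Xiong [CJSX]. The interior analogue is treated in [CGS, KMPS, M, XZ] and, for $7\le n\le29$, by Han–Jiang–Wang–Xiong–Zhang [HJWXZ].

Adapting [HJWXZ], Liao [L] extended part 1 to $n\le17$, quoting [LM] for $n=3,4$. In every dimension, [L] also deduces from the upper bound either removability or a lower bound and convergence to a flat Fowler solution. The convergence uses the classification and linear theory of Jin–Liao–Xiong [JLX]. Bogo [B] also proves this convergence, assuming two-sided bounds. These later results go beyond the Theorem and need much more machinery. We neither use nor reprove them.

### What is new

The contribution is the proof.

**Upper bound.** The proof in [LM] uses moving spheres with auxiliary functions and dimension-dependent far-field barriers. For $n=4$ it also uses that $u\to\infty$ at a non-removable singularity. The proofs in [HJWXZ, L] instead exploit the convexity of $t^p$ and the positivity of $u$ at a fixed distance. They do so through correctors, an adjoint test function and an $L^1$ Green estimate. We use the same two facts, but need only one barrier and a Liouville lemma with a one-sided hypothesis. Averaging over rotations removes the curvature term. The point selection and the reduction to the boundary are as in [LM]. Passing to the linearized equation by normalizing the error goes back to Chen–Lin [CL1].

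**Removability.** As in [KMPS, CL2, M, LM], we evaluate the Pohozaev integral at a neck. The subsequent ODE analysis and comparison of neck lengths are replaced by one elementary integral, (15).

**Symmetry.** As in [CJSX, LM], we move spheres centered on the boundary, with an auxiliary function in the spirit of [CL1]. By stopping the spheres earlier, we can take this function to be a quadratic polynomial. It replaces the dyadic barrier construction of [LM], and no information on global singular solutions is needed.

## 2. Preliminaries

### Results used

**(E) Linear estimates.** Let $\Omega\subset H$ be connected and relatively open, and let $K\subset\Omega$ be compact. If $w\ge0$, $\Delta_gw=f_1$ in $\Omega$, and $\partial_\nu w=qw+f_2$ on $\Omega\cap\partial H$, then

$$\max_Kw\le C\bigl(\min_Kw+\|f_1\|_\infty+\|f_2\|_\infty\bigr).$$

Here $C$ depends only on $K$, $\Omega$, $\|q\|_\infty$ and bounds for $g$. Also, $H^1$ weak solutions are locally Hölder continuous when $q,f_1$ are bounded and $f_2\in L^t$ for some $t>n$.

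These statements follow from [GT, Theorems 8.17, 8.18, 8.24]. Indeed, extend $q,f_2$ independently of $x_n$, rewrite the boundary term in the weak formulation using $\int_{\partial H}F=-\int_H\partial_nF$, and reflect evenly. We also include under (E) the Schauder estimates up to $\partial H$.

**(LZ) Entire solutions** ([LZ, Theorem 1.2]). Every positive smooth solution of $\Delta V=0$ in $H$, $-\partial_nV=(n-2)V^p$ on $\partial H$, has the form $\mu^a|y-\xi+\mu e_n|^{2-n}$ with $\mu>0$ and $\xi\in\partial H$. We write

$$U(y)=|y+e_n|^{2-n}.$$

**Bôcher's theorem.** A positive harmonic function on $\mathbb R^n\setminus\{0\}$ has the form $c_1|y|^{2-n}+c_2$.

### Normalization

By the strong maximum principle and Hopf's lemma, either $u\equiv0$ or $u>0$. We assume $u>0$.

For small $r$, the quadratic form of the linear part of (1) is coercive on the functions in $H^1(B_r)$ that vanish on $S_r$. So the homogeneous linear problem has a solution $\omega$ with $\omega=1$ on $S_r$. Testing with its negative part gives $\omega\ge0$, and then $\omega>0$ as for $u$. Rescale so that $\omega(0)=1$. Replace $g$ by $\omega^{4/(n-2)}g$ and $u$ by $(n-2)^{-a}u/\omega$. Conformal covariance gives, near $0$,

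$$\Delta_gu=0,\qquad \partial_\nu u=(n-2)u^p,\qquad h_g=0.\tag{2}$$

Take Fermi coordinates centered at any boundary point near $0$, and let $i,j$ range over $1,\dots,n-1$. Then $g=dx_n^2+g_{ij}dx^idx^j$ and $g^{ij}=\delta_{ij}+x_nA_{ij}+O(|x|^2)$. Here $A$ is a multiple of the second fundamental form at the center, so $\operatorname{tr}A=0$. Therefore, uniformly in the center,

$$\Delta_g=\Delta+x_nA_{ij}\partial_{ij}+O(|x|^2)\nabla^2+O(|x|)\nabla,\qquad\partial_\nu=-\partial_n.\tag{3}$$

Unless stated otherwise we use Fermi coordinates centered at $0$. These changes do not affect parts 1 and 2. For part 3 we undo them at the end of §6.

### Barriers

For $b\in\{\frac16,a\}$ put

$$\Gamma_b=|x|^{-b}-\eta\,x_n|x|^{-b-1}.$$

Since $\Delta|x|^{-b}=-b(n-2-b)|x|^{-b-2}$, we can fix small $\eta,\delta>0$ such that, on $B_{2\delta}\setminus\{0\}$ in each of the above charts,

$$\tfrac12|x|^{-b}\le\Gamma_b\le|x|^{-b},\qquad-\Delta_g\Gamma_b\ge c|x|^{-b-2},\qquad\partial_\nu\Gamma_b=\frac{\eta}{|x|}\Gamma_b.\tag{4}$$

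The function $G=|x|^{2-n}-(\delta|x|)^{-a}$ vanishes on $S_\delta$ and has $\partial_\nu G=0$. Since $n-1\le a+2$, we may take $\delta$ so small that also

$$\Delta_gG\ge-C|x|^{1-n}+c\,\delta^{-a}|x|^{-a-2}\ge0\quad\text{in }B_\delta\setminus\{0\}.$$

Call a $C^2$ function $w$ a *supersolution* if $\Delta_gw\le0$, and $\partial_\nu w\ge0$ on $\partial H$. For $D\subset H$, let $\partial''D$ denote the boundary of $D$ relative to $H$.

**Lemma 1.** *Let $D\subset B_{2\delta}$ be compact, and let $w$ be a supersolution on $D\setminus\{0\}$ that is bounded below. If $w\ge0$ on $\partial''D\setminus\{0\}$, then $w\ge0$. For the Euclidean metric this holds for every compact $D\subset H$.*

*Proof.* For $\varepsilon>0$, the function $w+\varepsilon\Gamma_a$ attains its minimum on $D\setminus\{0\}$, because $\Gamma_a\to\infty$ at $0$. Its Laplacian is strictly negative and its outward normal derivative is strictly positive. So the minimum lies on $\partial''D$. Let $\varepsilon\to0$. In the Euclidean case (4) holds on all of $H\setminus\{0\}$. ∎

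Put $m(r)=\min_{S_r}u$. Applying Lemma 1 to $u-m(r)$ gives

$$u\ge m(r)\quad\text{in }B_r\setminus\{0\},\qquad 0<r\le2\delta.\tag{5}$$

Next apply it to $u-s^{n-2}m(s)G$ on $\{s\le|x|\le\delta\}$. Since $G\ge\frac12|x|^{2-n}$ in $B_{\delta/4}$, we get

$$s^{n-2}m(s)\le2r^{n-2}m(r),\qquad0<s\le r\le\delta/4.\tag{6}$$

## 3. A one-sided Liouville lemma

The flat equation linearized at $U$ is

$$\Delta\phi=0\ \text{ in }H,\qquad-\partial_n\phi=\frac n{1+|y|^2}\,\phi\ \text{ on }\partial H.\tag{7}$$

Differentiating the family in (LZ) with respect to $\xi$ and $\mu$ gives the solutions

$$Z_j=y_j|y+e_n|^{-n}\quad(j<n),\qquad Z_n=(1-|y|^2)|y+e_n|^{-n}.$$

They are known to span the bounded solutions [DPS]. We need a one-sided version, which we prove directly.

**Lemma 2.** *Let $\phi\in C^\infty(H)$ solve (7), and suppose $\phi\ge-M|y+e_n|^{-a}$ for some $M>0$. Then $\phi$ is a linear combination of $Z_1,\dots,Z_n$. In particular $\phi\to0$ at infinity, and $\phi\equiv0$ if $\phi(0)=0$ and $\nabla_{y'}\phi(0)=0$.*

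*Proof.* The vectors $\nabla Z_j(e_n)$, $1\le j\le n$, form a basis, and $|Z_j|\le C|y+e_n|^{-a}$. After subtracting a combination of the $Z_j$ and enlarging $M$, we may assume $\nabla\phi(e_n)=0$. We show that then $\phi\equiv0$.

The function $\phi+\frac naM|y+e_n|^{-a}$ is superharmonic, and its outward normal derivative is

$$\frac n{1+|y|^2}\bigl(\phi+M|y+e_n|^{-a}\bigr)\ge0.$$

By Lemma 1, its minimum on $S_r$ is at most its value at $0$. Hence $\min_{S_r}\phi\le C$ for all $r$. For $r\ge1$, apply (E) to $\phi(ry)+M\ge0$ on $\{\frac12<|y|<2\}$. This gives $|\phi|+|y||\nabla\phi|\le C$.

Now set

$$T=(1+|y|^2)\partial_n\phi-2y_n\,y\cdot\nabla\phi+\bigl(n-(n-2)y_n\bigr)\phi.$$

The Laplacians of its three terms are

$$2n\,\partial_n\phi+4y\cdot\nabla\partial_n\phi,\qquad-4\partial_n\phi-4y\cdot\nabla\partial_n\phi,\qquad-2(n-2)\partial_n\phi,$$

so $T$ is harmonic. It vanishes on $\partial H$ by (7) and grows at most linearly. By odd reflection and Liouville's theorem, $T=\gamma y_n$ for a constant $\gamma$. Evaluating at $e_n$ gives

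$$\gamma=T(e_n)=2\phi(e_n),\qquad\gamma=\partial_nT(e_n)=-(n-2)\phi(e_n).$$

Thus $\phi(e_n)=0$ and $T\equiv0$.

With $z=y-e_n$ we have $T=(-2z+O(|z|^2))\cdot\nabla\phi+(2+O(|z|))\phi$. If the analytic function $\phi$ were not identically zero, it would have a first nonzero homogeneous Taylor term $\phi_d$ at $e_n$, of degree $d\ge2$. The term of degree $d$ in $T$ would then be $(2-2d)\phi_d\ne0$, a contradiction. ∎

## 4. The upper bound

We first show that $|x|^au$ is bounded on $\partial H$ near $0$. Suppose instead that $x_k\in\partial H$, $x_k\to0$ and $|x_k|^au(x_k)\to\infty$. We pass to subsequences freely.

**Step 1: blow-up.** Let $\hat x_k$ maximize $(\frac12|x_k|-|x-x_k|)^au(x)$ among boundary points with $|x-x_k|\le\frac12|x_k|$. Put

$$2\sigma_k=\tfrac12|x_k|-|\hat x_k-x_k|,\qquad\hat\epsilon_k=u(\hat x_k)^{-1/a}.$$

Then $\sigma_k/\hat\epsilon_k\to\infty$ and $|\hat x_k|\ge2\sigma_k$. Moreover $u\le2^au(\hat x_k)$ at boundary points within distance $\sigma_k$ of $\hat x_k$.

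The functions $\hat\epsilon_k^au(\hat x_k+\hat\epsilon_ky)$ therefore equal $1$ at $0$ and satisfy Robin conditions with bounded coefficients on $B_{\sigma_k/\hat\epsilon_k}$. By (E) they converge in $C^\infty_{\rm loc}(H)$ to one of the functions in (LZ). The limit has a strict maximum on $\partial H$. So $u|_{\partial H}$ has local maximum points $\xi_k=\hat x_k+O(\hat\epsilon_k)$, and $\epsilon_k:=u(\xi_k)^{-1/a}\asymp\hat\epsilon_k$.

In Fermi coordinates centered at $\xi_k$, put

$$v_k(y)=\epsilon_k^au(\epsilon_ky),\qquad g_k(y)=g(\epsilon_ky).$$

The function $v_k$ is defined on $B_{\delta/\epsilon_k}$ except at the singular point $o_k$, and $|o_k|\to\infty$. We have $v_k(0)=1$ and $\nabla_{y'}v_k(0)=0$, so $v_k\to U$ in $C^\infty_{\rm loc}(H)$. By (5), $v_k\ge2m_0\epsilon_k^a$, where $m_0=\frac12m(2\delta)>0$.

Fix $R=2n/\eta$ and define

$$t_k=\epsilon_k^a+\max_{B_R}|v_k-U|,\qquad\phi_k=\frac{v_k-U}{t_k},\qquad\theta_k=\frac{\epsilon_k^a}{t_k}.$$

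Then

$$\theta_k+\max_{B_R}|\phi_k|=1.\tag{8}$$

We will show that both terms tend to zero.

**Step 2: a lower bound for $\phi_k$.** Let $D_k=\{y\in H:R\le|y|\le\delta/\epsilon_k\}\setminus\{o_k\}$. By (3) and $a\le1$, on $D_k$,

$$|\Delta_{g_k}\phi_k|=\frac{|\Delta_{g_k}U|}{t_k}\le C\epsilon_k^{1-a}|y|^{1-n}=C(\epsilon_k|y|)^{1-a}|y|^{-a-2}\le C|y|^{-a-2}.\tag{9}$$

By convexity of $t^p$, however large $v_k$ may be,

$$\partial_\nu\phi_k=(n-2)\frac{v_k^p-U^p}{t_k}\ge\frac n{1+|y|^2}\,\phi_k.\tag{10}$$

Let $M_k\ge0$ be the least number such that $\phi_k\ge m_0\theta_k-M_k\Gamma_a$ on $D_k$. It is finite because $v_k>0$. By homogeneity, (4) holds for $g_k$ on $D_k$. So (10) and the choice of $R$ give

$$\partial_\nu\phi_k\ge-\frac{\eta}{2|y|}M_k\Gamma_a=-\tfrac12M_k\,\partial_\nu\Gamma_a.$$

Together with (9), this shows that

$$\phi_k-m_0\theta_k+\bigl(C_1+\tfrac12M_k\bigr)\Gamma_a$$

is a supersolution on $D_k$, for a large constant $C_1$ independent of $k$. It is bounded below. It is nonnegative on $S_R$ by (8), if $C_1$ is large. It is nonnegative on $S_{\delta/\epsilon_k}$ for large $k$, because there

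$$v_k-U\ge2m_0\epsilon_k^a-(\epsilon_k/\delta)^{2a}\ge m_0\epsilon_k^a.$$

By Lemma 1, applied in the chart centered at the singular point, it is nonnegative on $D_k$. Hence $M_k\le C_1+\frac12M_k$, and so

$$\phi_k\ge m_0\theta_k-2C_1|y|^{-a}\quad\text{on }D_k.\tag{11}$$

**Step 3: the limit.** By (8) and (11), $\phi_k\ge-C$. Also $\phi_k(0)=0$ and $\nabla_{y'}\phi_k(0)=0$. We can write $\partial_\nu\phi_k=q_k\phi_k$ with $q_k\to n/(1+|y|^2)$ in $C^\infty_{\rm loc}$. By (3), on compact sets and with all derivatives,

$$\Delta_{g_k}\phi_k=-\frac{\epsilon_k}{t_k}\bigl(y_nA^{(k)}_{ij}\partial_{ij}U+O(\epsilon_k)\bigr),\qquad\frac{\epsilon_k}{t_k}\le\theta_k\le1,$$

where the matrices $A^{(k)}$ are bounded and trace-free.

Applying (E) to $\phi_k+C$, we may assume $\phi_k\to\phi$ in $C^\infty_{\rm loc}(H)$. We may also assume $\theta_k\to\theta\ge0$ and $(\epsilon_k/t_k)A^{(k)}\to A^*$. The matrix $A^*$ is trace-free, and it vanishes if $\theta=0$. The limit satisfies the boundary condition in (7), together with

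$$\Delta\phi=-n(n-2)\frac{y_nA^*_{ij}y_iy_j}{|y+e_n|^{n+2}}\ \text{ in }H,\qquad\phi\ge m_0\theta-2C_1|y|^{-a}\ \text{ for }|y|\ge R.\tag{12}$$

Let $\bar\phi$ be the average of $\phi$ over rotations of $y'$. Since $A^*$ is trace-free, $\bar\phi$ solves (7), and it obeys the lower bound in (12). By Lemma 2, $\bar\phi\to0$ at infinity. This forces $\theta=0$.

Hence $A^*=0$, and Lemma 2 applies to $\phi$ itself. It gives $\phi\equiv0$, contradicting (8). So $|x|^au$ is bounded on $\partial H$ near $0$.

**Step 4: the interior.** The functions $r^au(ry)$ now satisfy Robin conditions with bounded coefficients on $\{\frac12<|y|<2\}$, and they are bounded on its flat boundary. By (E), near $0$,

$$u\le C|x|^{-a},\qquad\max_{S_r}u\le Cm(r),\qquad|x||\nabla u|+|x|^2|\nabla^2u|\le Cu,\qquad|\Delta u|\le\frac{Cu}{|x|}.\tag{13}$$

For the third estimate, the first estimate and bootstrapping bound all derivatives of the rescaled Robin coefficient. One then applies the linear Schauder and Harnack estimates. The fourth follows from the third and (3). This proves part 1. ∎

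## 5. Removability

If $u$ extends smoothly, then clearly $|x|^au\to0$. Conversely, assume $\liminf_{x\to0}|x|^au=0$. Put $f(r)=r^au(re_n)$. By (13), $f$ is bounded and $f(|x|)\asymp|x|^au(x)$.

**Step 1: $f(r)\to0$ as $r\to0$.** Suppose not. Then $f$ has local minimum points $r_k\to0$ with $f_k:=f(r_k)\to0$.

The functions $V_k(y)=u(r_ky)/u(r_ke_n)$ satisfy $\partial_\nu V_k=(n-2)f_k^{p-1}V_k^p$. By (13) and (E), a subsequence converges in $C^\infty_{\rm loc}(H\setminus\{0\})$ to a positive harmonic function $V$ with zero normal derivative. By even reflection and Bôcher's theorem, $V$ is radial. Since $V_k(e_n)=1$ and $f'(r_k)=0$, we have $V=1$ and $\partial_rV=-a$ on $S_1$.

Consider the Pohozaev integral

$$P(r)=\int_{S_r}\Bigl((au+r\partial_ru)\,\partial_ru-\frac r2|\nabla u|^2\Bigr)+\frac{n-2}{p+1}\,r\int_{S_r\cap\partial H}u^{p+1}.$$

The vector field $(au+x\cdot\nabla u)\nabla u-\frac12|\nabla u|^2x$ has divergence $(au+x\cdot\nabla u)\Delta u$. Its outward normal component on $\partial H$ is $\frac{n-2}{p+1}\operatorname{div}_{x'}(u^{p+1}x')$, because $a(p+1)=n-1$. The divergence theorem and (13) give

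$$|P'(r)|=\Bigl|\int_{S_r}(au+x\cdot\nabla u)\Delta u\Bigr|\le Cf(r)^2.$$

By scaling, $P(r_k)/f_k^2\to-\frac{a^2}2|S_1|\neq0$. In particular $P(r_k)\to0$, so integrating $P'$ from $0$ yields

$$f_k^2\le C|P(r_k)|\le C\int_0^{r_k}f(s)^2\,ds.\tag{14}$$

For $s\le r_k$, (6) and (13) give $f(s)\le Cf_k(r_k/s)^a\le Cf_kr_k/s$. Since $f$ is also bounded, (14) implies

$$f_k^2\le C\int_0^\infty\min\Bigl\{1,\frac{f_k^2r_k^2}{s^2}\Bigr\}\,ds=2Cf_kr_k.\tag{15}$$

Thus $u(r_ke_n)=r_k^{-a}f_k\le Cr_k^{1-a}\le C$. By (5), $m(r)\le C$ for every small $r$. Then $f(r)\le Cr^a\to0$, a contradiction.

**Step 2: smooth extension.** By Step 1 we can fix a small $r$ such that $(n-2)u^{p-1}<\eta/|x|$ in $B_r\setminus\{0\}$. For $\varepsilon>0$ put $\Gamma=\Gamma_{1/6}+\varepsilon\Gamma_a$. The quotient $u/\Gamma$ tends to $0$ at the origin. So it attains its maximum $M>0$ over $B_r\setminus\{0\}$ at some point $x_0$.

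The function $M\Gamma-u$ is strictly $g$-superharmonic and has a zero minimum at $x_0$. If $x_0\in\partial H$, its outward normal derivative there is $(\eta/|x_0|-(n-2)u^{p-1})u>0$. Hence $x_0\in S_r$, and $M$ is bounded independently of $\varepsilon$. Letting $\varepsilon\to0$ and using (13), we get

$$u\le C|x|^{-1/6},\qquad|\nabla u|\le C|x|^{-7/6}.$$

So $u\in H^1(B_r)$, and its flux through $S_s$ tends to zero with $s$. Therefore $u$ solves (2) weakly across $0$. The boundary datum $u^p$ lies in $L^t$ for all $t<6(n-1)/p$, and $6(n-1)/p>n$. By (E), $u$ is Hölder continuous, and then smooth by bootstrapping. This proves part 2. ∎

## 6. Asymptotic symmetry

Assume the singularity is not removable. By part 2 and (13), there is a constant $C_0$ such that every rescaling $v(y)=r^au(ry)$ satisfies, wherever $|ry|$ is small,

$$C_0^{-1}\le|y|^av\le C_0,\qquad|\nabla\log v|\le\frac{C_0}{|y|},\qquad|\Delta v|\le C_0r|y|^{-n/2}.\tag{16}$$

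Also $-\partial_nv=(n-2)v^p$ on $\partial H$. In this section supersolutions refer to the Euclidean metric.

Fix $K\ge4$ with $C_0^2(4/K)^a\le\frac12$. Then fix $\kappa>0$ with $2\kappa K^2<C_0^{-1}(2K)^{-a}$. For small $s>0$ choose $r=\kappa s^n/C_0$. By (16),

$$v>2\kappa K^2\quad\text{and}\quad|\Delta v|\le\kappa\qquad\text{for }s^2\le|y|\le2K.\tag{17}$$

**Lemma 3.** *If $z\in\partial H$, $|z|=1$, $y\in H$ and $0<|y-z|\le1-Ks^2$, then*

$$av(y)+(y-z)\cdot\nabla v(y)>0.$$

*Proof.* Write $\rho=|y-z|$. For $0<\lambda\le1-Ks^2$ put

$$y^\lambda=z+\frac{\lambda^2}{\rho^2}(y-z),\qquad v_\lambda(y)=\Bigl(\frac\lambda\rho\Bigr)^{n-2}v(y^\lambda),\qquad W_\lambda=v-v_\lambda-\kappa(\rho^2-\lambda^2)$$

on $\Sigma_\lambda=\{y\in H:\lambda\le\rho\le K,\ |y|\ge s^2\}$. On this set, $Ks^2\le1-\lambda\le|y^\lambda|\le2$. We record two facts.

(a) *If $W_\lambda\ge0$, then $W_\lambda$ is a supersolution.* Indeed, $\Delta v_\lambda=(\lambda/\rho)^{n+2}(\Delta v)(y^\lambda)$, so (17) gives $\Delta W_\lambda\le2\kappa-2n\kappa<0$. On $\partial H$ we have $-\partial_nW_\lambda=(n-2)(v^p-v_\lambda^p)\ge0$.

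(b) *$W_\lambda>0$ on $\{|y|=s^2\}$ and on $\{\rho=K\}$.* On the first set, (16) gives $v_\lambda/v\le C_0^2K^{-a}\le\frac12$. On the second, $|y^\lambda|\ge\frac12$ and $|y|\le2K$, so $v_\lambda/v\le C_0^2(4/K)^a\le\frac12$. Now use (17).

Since $W_\lambda=0$ on $\{\rho=\lambda\}$, the quotient $Q_\lambda=W_\lambda/(\rho-\lambda)$ extends continuously in $(\lambda,y)$, with

$$Q_\lambda=\partial_\rho W_\lambda=\frac2\lambda\bigl(av+(y-z)\cdot\nabla v\bigr)-2\kappa\lambda\quad\text{on }\{\rho=\lambda\}.$$

It therefore suffices to prove that $Q_\lambda>0$ on $\Sigma_\lambda$ for every $\lambda$.

This holds for small $\lambda$. Along a ray from $z$, put $F(\rho)=\rho^av$. By (16), $F'(\rho)\ge c\rho^{a-1}$ for $\rho\le\rho_0$, with $\rho_0$ small. For $\lambda\le\rho\le\rho_0$ it follows that

$$v-v_\lambda=\rho^{-a}\bigl(F(\rho)-F(\lambda^2/\rho)\bigr)\ge\rho^{-a}\bigl(F(\rho)-F(\lambda)\bigr)\ge c\,\frac{\rho-\lambda}\rho.$$

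Hence $Q_\lambda\ge c/\rho-2\kappa\rho>0$ there, after decreasing $\rho_0$. For $\rho\ge\rho_0$ we have $v_\lambda\to0$ uniformly as $\lambda\to0$, so (17) gives $Q_\lambda>0$.

If positivity fails for some $\lambda$, then by compactness there is a least such $\lambda$. For this value, $W_\lambda\ge0$ by continuity. By (b), for some $\varepsilon>0$ the inequality

$$W_\lambda\ge\varepsilon(\lambda^{2-n}-\rho^{2-n})$$

holds on $\partial''\Sigma_\lambda$. Its right side is harmonic, with zero normal derivative on $\partial H$. By (a) and Lemma 1, the inequality holds on all of $\Sigma_\lambda$. So $Q_\lambda>0$, a contradiction. ∎

**Proof of part 3.** Let $y\in S_s$, and let $\tau\in\partial H$ be a unit vector orthogonal to $y'$. We claim that

$$|y'|\,\partial_\tau\log v(y)\le Cs,\tag{18}$$

with $C$ independent of $s$, $y$ and $\tau$. If $|y'|\le(K+1)s^2$, this follows from (16). Otherwise put

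$$\beta=\frac{(K+1)s^2}{|y'|}<1,\qquad z=\sqrt{1-\beta^2}\,\tau+\beta\,\frac{(y',0)}{|y'|}.$$

Then $|z|=1$, $|z-\tau|\le2\beta$, and

$$|y-z|^2=1-(2K+1)s^2\le(1-Ks^2)^2.$$

Lemma 3 and (16) give $z\cdot\nabla\log v(y)\le a+y\cdot\nabla\log v(y)\le a+C_0$. Hence

$$\partial_\tau\log v(y)\le a+C_0+2\beta C_0/s.$$

Multiplying by $|y'|\le s$ proves (18).

Apply (18) to $\pm\tau$ and integrate along great circles of the horizontal sphere through $y$. The oscillation of $\log v$ on that sphere is $O(s)$. Every small $x\ne0$ has the form $ry$ with $y\in S_s$, where $s$ is determined by $|x|=\kappa s^{n+1}/C_0$. So $\log u$ oscillates by $O(|x|^{1/(n+1)})$ on the horizontal sphere through $x$.

It remains to undo the normalization. If the original coordinates satisfy $g_{ij}(0)=\delta_{ij}$, the Fermi coordinates can be chosen of the form $x+O(|x|^2)$. We also have $\omega=1+O(|x|)$ and $|\nabla\log u|\le C/|x|$. So returning to the original solution and coordinates changes $\log u$ by a constant plus $O(|x|)$. The oscillation bound persists, and exponentiating and averaging proves part 3. ∎
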